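\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{glas}[theo]{Global assumption}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sublev}[2]{\mathsf{S}_{#2}(#1)}
\newcommand{\id}{\mathbf{1}}

\title{Moments of passage times\\ for continuous-time Markov chains:\\ a short proof by stopping on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Menshikov and Petritis on the existence and non-existence of moments of passage times for Markov chains in continuous time. It consists of three applications of Dynkin's formula on a finite set. Existence is obtained for all exponents at once. Non-existence is obtained at the critical exponent as well, and we determine exactly the starting points for which it holds, correcting the original statement on a finite set of states.

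\bigskip
\centerline{\textbf{R\'esum\'e}}
\smallskip
Nous donnons une preuve courte du th\'eor\`eme de Menshikov et Petritis sur l'existence et la non-existence des moments des temps de passage des cha\^ines de Markov \`a temps continu. Elle consiste en trois applications de la formule de Dynkin sur un ensemble fini. L'existence est obtenue pour tous les exposants \`a la fois. La non-existence l'est aussi \`a l'exposant critique, et nous d\'eterminons exactement les points de d\'epart pour lesquels elle a lieu, ce qui corrige l'\'enonc\'e original sur un ensemble fini d'\'etats.
\end{abstract}

\section{Introduction, notation, and main results}

\subsection{Introduction}

This paper concerns the Lyapunov criteria that decide which moments of the time needed by a Markov chain to reach a finite set are finite. Such criteria originate with Lamperti \cite{Lam}. They were extended to all real exponents by Aspandiiarov, Iasnogorodski, and Menshikov \cite{AIM}, to more general functions of the passage time in \cite{AI}, and to processes with continuous paths in \cite{MW}; the book \cite{MPW} gives an account of the theory. Menshikov and Petritis \cite[theorem 1.5]{MP} established them for continuous-time chains with arbitrary jump rates, and in that form they have served to classify chains with polynomial rates \cite{XHW}. The proof in \cite{MP} goes through seven auxiliary statements. Our purpose is to replace it by a direct argument.

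Moments are shown to exist under the condition $\Gamma f^p\leq -cf^{p-2}$, where $\Gamma$ is the generator. For $p\geq 2$, the known method builds a supermartingale from a non-linear function of time and of $f$; this is also the method of the theory of subgeometric drift conditions \cite{DFG}. The concavity it requires fails for $p<2$, and \cite{AIM,MP} use a second argument in that range. The tail estimate of Bertoin, Curien, and Riera \cite[lemma 9.3]{BCR}, in discrete time, also has two cases. We observe instead that on the set $\{f\leq R\}$ the condition is a \emph{geometric} drift condition with rate $c/R^2$, whatever the value of $p$. The classical exponential weight \cite[theorem 15.2.5]{MT} and a single use of Markov's inequality then suffice. Estimating the duration of an excursion through its height is a familiar idea; see for instance \cite{HMW}.

For non-existence we keep the plan of \cite{Lam,AIM,MP}: one shows that the return from a high level is slow, and then contradicts a submartingale property. The difficulty lies in the first step. In \cite{MP} it is handled by propagating an $r$-th moment in time, with the It\^o formula and the Minkowski inequality, and then applying H\"older's inequality. More recent lower bounds \cite{HMW,BM} rest on maximal inequalities; those of Bre\v{s}ar and Mijatovi\'c \cite{BM} give tails, under different hypotheses. We apply the generator once, to the function $g-g^r/L^{r-1}$. This function is bounded above and negative beyond the level $L$, so that no moment of the process has to be estimated. It can be seen as a linearised form of the H\"older step of the earlier proofs. The second step is a dominated convergence argument, in the spirit of the link between exit times and harmonic majorants found by Burkholder \cite{Bur}.

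\subsection{Notation}

Our notation is that of \cite{MP}. The state space $\X$ is countably infinite, and complements are taken in $\X$. The generator $\Gamma=(\Gamma_{xy})$ has non-negative entries off the diagonal, and $\gamma_x:=-\Gamma_{xx}=\sum_{y\neq x}\Gamma_{xy}$.

\begin{glas}
The chain is irreducible, and $0<\gamma_x<\infty$ for every $x\in\X$.
\end{glas}

We write $(\xi_t)_{t\geq0}$ for the right-continuous chain with generator $\Gamma$ and $(\mathcal F_t)$ for its filtration. Explosion is allowed: from the explosion time $\zeta$ onwards, the chain stays at a point $\partial\notin\X$. For $A\subset\X$, let $\tau_A=\inf\{t\geq0:\xi_t\in A\}$, with $\inf\emptyset=\infty$. Thus $\tau_A<\infty$ implies $\tau_A<\zeta$.

A function $u:\X\to\R$ belongs to $\Dom(\Gamma)$ if $\sum_y|\Gamma_{xy}u(y)|<\infty$ for all $x$, and then $\Gamma u(x)=\sum_y\Gamma_{xy}u(y)$. The sublevel sets of $f:\X\to\R_+$ are $\sublev{f}{a}=\{x:f(x)\leq a\}$, and $f\to\infty$ means that all of them are finite.

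\subsection{Main results}

\subsubsection{Existence or non-existence of moments}

\begin{theo}\label{thm:moments}
Let $a>0$ and $p>0$, and let $f:\X\to\R_+$ satisfy $f\to\infty$ and $f^p\in\Dom(\Gamma)$. Put $A=\sublev{f}{a}$.
\begin{enumerate}
\item If $\Gamma f^p\leq -cf^{p-2}$ outside $A$ for some $c>0$, then $\E_x\tau_A^q<\infty$ for all $0<q<p/2$ and all $x\in\X$.
\item Suppose that there are constants $b,c_1,c_2>0$, $r>1$ and a function $g:\X\to\R_+$ with $g^r\in\Dom(\Gamma)$ such that
\begin{enumerate}
\item $f\leq bg$,
\item $\Gamma g\geq -c_1$ outside $\sublev{g}{a}$,
\item $\Gamma g^r\leq c_2g^{r-1}$ outside $\sublev{g}{a}$,
\item $\Gamma f^p\geq0$ outside $\sublev{f}{ab}$.
\end{enumerate}
Put $B=\sublev{f}{\max(a,ab)}$. Then $\E_x\tau_A^q=\infty$ for all $q\geq p$ and all $x\notin B$. For $x\in B\setminus A$, the same is true if $\Prob_x(\tau_{B^c}<\tau_A)>0$; otherwise all moments of $\tau_A$ are finite.
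\end{enumerate}
\end{theo}

Note that $g\leq1+g^r$, so that $g\in\Dom(\Gamma)$ in statement 2.

\begin{rema}\label{rem:compare}
The hypotheses are those of \cite{MP}, except that we do not need $f\in\Dom(\Gamma)$. Statement 1 has the same conclusion as in \cite{MP}. Statement 2 differs in two respects.
\begin{itemize}
\item It includes the exponent $q=p$, whereas \cite{MP} has $q>p$.
\item In the arXiv version of \cite{MP}, the conclusion is asserted for every $x\notin A$. If $b\leq1$, then $B=A$ and this is what we prove. If $b>1$, the assertion can be false on the finite set $B\setminus A$, as \S\ref{ssec:pocket} shows; the proof given there does assume that $f(x)>ab$. Theorem \ref{thm:moments} establishes the assertion at every point where it is true.
\end{itemize}
An intermediate result of \cite{MP} also gives the endpoint $q=p/2$ in statement 1 when $p\geq2$. That endpoint is not part of their theorem, and we do not reprove it.
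\end{rema}

\subsubsection{Implosion}

The chain is said to \emph{implode} towards $A$ if $\sup_x\E_x\tau_A<\infty$. Among the criteria of \cite{MP} for explosion and implosion, the one for non-implosion depends on the slow-return estimate discussed above, and so it is simplified too.

\begin{coro}\label{cor:implo}
Let $f:\X\to\R_+$ satisfy $f\to\infty$ and $f^r\in\Dom(\Gamma)$ for some $r>1$. If $\Gamma f\geq-c_1$ and $\Gamma f^r\leq c_2f^{r-1}$ outside $\sublev{f}{a}$, for some $a,c_1,c_2>0$, then the chain does not implode towards $\sublev{f}{a}$.
\end{coro}

\section{Proof of the main results}

Besides the strong Markov property, we use only Dynkin's formula, in the following elementary case. Let $D\subset\X$ be finite and $T=\tau_{D^c}$. For $x\in D$, $u\in\Dom(\Gamma)$, and $\lambda,t\geq0$,
\begin{equation}\label{eq:dynkin}
\E_x\big[e^{\lambda(t\wedge T)}u(\xi_{t\wedge T})\big]
=u(x)+\E_x\int_0^{t\wedge T}e^{\lambda s}(\Gamma u+\lambda u)(\xi_s)\,ds.
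\end{equation}
We recall the reason. The chain stopped at $T$ has bounded rates, so it does not explode. Let $\pi_s(z)=\Prob_x(\xi_s=z,\,s<T)$. By the forward equations of the stopped chain, $\sum_{z\in D}\pi_s(z)\Gamma_{zy}$ equals $\pi_s'(y)$ if $y\in D$, and equals $\frac{d}{ds}\Prob_x(T\leq s,\,\xi_T=y)$ if $y\notin D$. Hence the left side of \eqref{eq:dynkin} is
\[
e^{\lambda t}\sum_{y\in D}\pi_t(y)u(y)+\int_0^te^{\lambda s}\sum_{z\in D}\pi_s(z)\sum_{y\notin D}\Gamma_{zy}u(y)\,ds,
\]
with absolutely convergent sums. Its derivative is $e^{\lambda t}\sum_{z\in D}\pi_t(z)(\Gamma u+\lambda u)(z)$, which is also the derivative of the right side, and the two sides agree at $t=0$.

\subsection{Proof of theorem \ref{thm:moments} on moments of passage times}

We begin with existence, which needs no preparation.

\begin{proof}[Proof of statement 1]
We may assume $x\notin A$. Take $R\geq f(x)$ and $\lambda=c/R^2$. On the finite set $D=\{a<f\leq R\}$ we have $\Gamma f^p\leq-cf^{-2}f^p\leq-\lambda f^p$. By \eqref{eq:dynkin}, the non-negative variable
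\[
W=e^{\lambda(t\wedge T)}f^p(\xi_{t\wedge T})
\]
has mean at most $f^p(x)$. On the event $\{\tau_A>t\}$, either $T>t$, and then $W\geq a^pe^{\lambda t}$, or the chain has left $D$ for the set $\{f>R\}$ by time $t$, and then $W\geq R^p$. Markov's inequality gives
\[
\Prob_x(\tau_A>t)\leq\frac{f^p(x)}{\min\big(R^p,\;a^pe^{ct/R^2}\big)}.
\]
Choose $R=t^\theta$ with $q/p<\theta<1/2$. For large $t$ the minimum is $t^{p\theta}$, and since $p\theta>q$ we obtain $\E_x\tau_A^q<\infty$.
\end{proof}

Non-existence uses one lemma. It says that, with probability bounded below, the return from a distant point $y$ takes a time at least proportional to $g(y)$.

\begin{lemm}\label{lem:slow}
Let $g:\X\to\R_+$ satisfy $g\to\infty$ and $g^r\in\Dom(\Gamma)$ for some $r>1$. Suppose that $\Gamma g\geq-c_1$ and $\Gamma g^r\leq c_2g^{r-1}$ outside a finite set $B$, where $c_1,c_2>0$. Let $M\geq0$ be an upper bound for $g$ on $B$, and put $C=c_1+c_2$ and $k=2^{1/(r-1)}$. Then
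\[
\Prob_y\Big(\tau_B>\frac{g(y)}{4C}\Big)\geq\frac1{8k}\qquad\text{whenever } g(y)>8M.
\]
\end{lemm}

\begin{proof}
Let $L=kg(y)$. The set $D=\sublev{g}{L}\setminus B$ is finite and contains $y$. Consider
\[
u=g-\frac{g^r}{L^{r-1}},\qquad\text{so that}\quad u(y)=\frac{g(y)}2.
\]
On $D$ we have $u\leq L$ and $\Gamma u\geq-c_1-c_2(g/L)^{r-1}\geq-C$. Outside $D$ we have $u\leq M$, because $u\leq g$ everywhere and $u<0$ where $g>L$. Formula \eqref{eq:dynkin} with $\lambda=0$ and $t=g(y)/(4C)$ gives
\[
\frac{g(y)}4=u(y)-Ct\leq\E_yu(\xi_{t\wedge T})\leq M+L\,\Prob_y(T>t).
\]
The claim follows, since $M<g(y)/8$ and $T\leq\tau_B$.
\end{proof}

\begin{proof}[Proof of statement 2]
Let $m=\max(a,ab)$, so that $B=\sublev{f}{m}$, and write $\tau=\tau_B$. By (a), $g\to\infty$ and $g>a$ outside $B$. Hence (b), (c), and (d) hold outside $B$. By lemma \ref{lem:slow}, every $y\in\X$ satisfies $g(y)\leq8M$ or $g^p(y)\leq8k(4C)^p\,\E_y\tau^p$. Since $f\leq bg$, there is a constant $K$ such that
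\begin{equation}\label{eq:majorant}
f^p(y)\leq K(1+\E_y\tau^p)\qquad\text{for all }y\in\X.
\end{equation}

Suppose that $\E_x\tau^p<\infty$ for some $x\notin B$. For integers $n\geq f(x)$, let $T_n$ be the exit time from the finite set $\{m<f\leq n\}$, and let $U_n=n\wedge T_n\leq\tau$. Apply (d) and \eqref{eq:dynkin} with $\lambda=0$. Then use $f(\xi_{U_n})\leq m$ on $\{U_n=\tau\}$, and \eqref{eq:majorant} on $\{U_n<\tau\}$, where $\E_{\xi_{U_n}}\tau^p=\E_x[(\tau-U_n)^p\mid\mathcal F_{U_n}]$ by the strong Markov property. This gives
\[
f^p(x)\leq\E_xf^p(\xi_{U_n})\leq m^p+K\,\E_x\big[(1+\tau^p)\id_{\{U_n<\tau\}}\big].
\]
Almost surely $\tau$ is finite, so the chain visits finitely many states before $\tau$, and $U_n=\tau$ for all large $n$. Dominated convergence yields $f(x)\leq m$, a contradiction. As $\tau_A\geq\tau$, we conclude that $\E_x\tau_A^q=\infty$ for all $q\geq p$ and all $x\notin B$.

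Finally, let $x\in B\setminus A$. If $\Prob_x(\tau_{B^c}<\tau_A)>0$, the strong Markov property at $\tau_{B^c}$ transfers the conclusion to $x$. Otherwise $\tau_A\leq\tau_{B^c}$ almost surely. Since $B$ is finite and the chain is irreducible, $\rho=\max_{z\in B}\Prob_z(\tau_{B^c}>1)<1$. Then $\Prob_x(\tau_A>n)\leq\rho^n$, and all moments are finite.
\end{proof}

\subsection{Proof of corollary \ref{cor:implo} on implosion}

Lemma \ref{lem:slow}, with $g=f$, $B=\sublev{f}{a}$, and $M=a$, gives $\E_y\tau_B\geq f(y)/(32kC)$ whenever $f(y)>8a$. The right side is unbounded in $y$. \qed

\section{Application to a critical model}

\subsection{Symmetric walk on the half-line with a variable clock}

Fix $\kappa>0$. On $\X=\{0,1,2,\ldots\}$, let the non-zero jump rates be $\Gamma_{01}=1$ and $\Gamma_{n,n\pm1}=n^{2-\kappa}$ for $n\geq1$. We show that, for $n\geq1$ and $q>0$,
\begin{equation}\label{eq:example}
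\E_n\tau_{\{0\}}^q<\infty\quad\Longleftrightarrow\quad q<1/\kappa.
\end{equation}
For $s>0$, the function $h_s(n)=n^s$ satisfies
\[
\Gamma h_s(n)=\big(s(s-1)+o(1)\big)n^{s-\kappa}\qquad\text{as }n\to\infty,
\]
and $\sublev{h_s}{1/2}=\{0\}$. We therefore take $a=1/2$.
\begin{itemize}
\item If $s<1$, strict concavity gives $\Gamma h_s(n)<0$ for every $n\geq1$, and so $\Gamma h_s(n)\leq-cn^{s-\kappa}$ for some $c>0$ and all $n\geq1$. Statement 1 of theorem \ref{thm:moments}, with $f=h_{\kappa/2}$ and $p=2s/\kappa$, shows that the moments of order $q<s/\kappa$ are finite. Now let $s\uparrow1$.
\item Take $f=g=h_\kappa$, $b=1$, $r=2$, and $p=1/\kappa$. On $\{n\geq1\}$, the functions $\Gamma g$ and $(\Gamma g^2)/g$ are bounded, and $\Gamma f^p=0$. Statement 2 shows that the moments of order $q\geq1/\kappa$ are infinite.
\end{itemize}
This proves \eqref{eq:example}, including the critical case. Letting $\kappa$ vary, we see that the threshold $p/2$ in statement 1 cannot be raised and that the threshold $p$ in statement 2 cannot be lowered.

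\subsection{An exceptional starting point}\label{ssec:pocket}

Consider the same chain with $\kappa=2$, so that all jump rates equal $1$. Let $f(n)=g(n)=n^2$ for $n\geq1$, and set $f(0)=2$ and $g(0)=1$. Take $a=p=1$ and $b=r=2$. Then $f\leq bg$ and $\sublev{g}{a}=\sublev{f}{ab}=\{0,1\}$, while for $n\geq2$,
\[
\Gamma f(n)=\Gamma g(n)=2,\qquad\Gamma g^2(n)=12n^2+2\leq13\,g(n).
\]
Thus (a)--(d) hold. Here $A=\{1\}$, so $0\notin A$. Yet from $0$ the time $\tau_A$ is exponentially distributed with mean $1$, and all its moments are finite. The condition on the points of $B\setminus A$ in theorem \ref{thm:moments} therefore cannot be dropped.

\end{document}
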